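# Simplicial complexity is not stable under free product with ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplicial complexity $\kappa(G)$ of a finitely presented group is the least number of triangles in a simplicial 2-complex with fundamental group $G$. Babenko, Balacheff and Bulteau asked whether $\kappa(G*\mathbb Z)=\kappa(G)$ always holds, and Borghini and Minian proved it for surface groups. We show that it fails for some one-ended hyperbolic groups, and that free factors can lower $\kappa$ by an arbitrarily large amount. We also strengthen the Borghini–Minian lower bound and extend it to all groups that dominate a surface group mod 2.

## 1. Introduction

Babenko, Balacheff and Bulteau [BBB] introduced $\kappa$ as a combinatorial counterpart of Gromov's systolic area. Clearly $\kappa(G*\mathbb Z)\le\kappa(G)$. They call the question of equality "open and fundamental" [BBB, §2.1].

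To my knowledge, the best previous result is due to Borghini and Minian [BM]. Let $S$ be a closed, non-simply connected surface, and let $\delta(S)$ be the least number of triangles in a triangulation of $S$. They proved
$$\kappa(\pi_1S*T)\ \ge\ \kappa(\pi_1S)=\delta(S)$$
for every finitely presented $T$. They offered this as evidence for the general stability conjecture. They also suggested that their conclusions should hold at least for groups with *property (A)*: every nonzero class in $H^1(G;\mathbb Z/2)$ has nonzero cup product with some class of degree one.

We answer the general question negatively. Let $F_j$ be the free group of rank $j$.

**Theorem A.** *For every $N\ge2$ there is a torsion-free, one-ended hyperbolic group $G$ with $H^1(G;\mathbb Z/2)=0$ such that*
$$\kappa(G*F_j)=\kappa(G)-j\qquad(0\le j\le N-1).$$
*In particular, $\kappa(G*\mathbb Z)<\kappa(G)$.*

These groups have property (A) vacuously, so that property does not imply stability either. The lower bound of [BM] does extend in another direction. Throughout, (co)homology and the Betti numbers $b_i$ are taken with coefficients in $\mathbb Z/2$.

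**Theorem B.** *If $G$ is finitely presented and some homomorphism $G\to\pi_1S$ is nonzero on $H_2$, then*
$$\kappa(G)\ge\delta(S)+b_2(G)-1.$$

For example, $\kappa(\pi_1S*T)\ge\delta(S)+b_2(T)$, which implies both main theorems of [BM]. The stability question for systolic area [RS] is not addressed here.

**Idea of Theorem A.** Identifying two distant triangles of a complex saves one triangle and adds a free factor $\mathbb Z$. The difficulty is to find a complex that has distant triangles and is *exactly* minimal. We attach small gadgets to a negatively curved complex $Y$ with complete 1-skeleton. An area estimate, based on Gromov–Thurston straightening, shows that any competitor contains most of $Y$. Expansion and counting then show that it contains every edge of our complex, and the Euler characteristic finishes the proof.

We write $f_i(K)$ for the number of $i$-simplices of $K$ and $d$ for the coboundary. We identify cochains with their supports, and put
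$$r(K)=f_1(K)-f_0(K)=f_2(K)-\chi(K).$$

## 2. Proof of Theorem B

We apply the Euler characteristic count of [BM] to a minimal cycle. Put $\rho(c)=\lceil(7+\sqrt{49-24c})/2\rceil$. By [Ri, JR],
$$\delta(S)\le2\rho(\chi(S))-2\chi(S)+2.$$

Let $\pi_1K=G$. The generator of $H^2(\pi_1S)=\mathbb Z/2$ pulls back to a class $\omega\in H^2(K)$. It is nonzero because $H_2(K)\to H_2(G)$ is onto. Choose a 2-cycle $z$ of minimal support with $\omega(z)=1$, and let $Z$ be the union of its triangles.

If $Z$ carried a cycle $z'\ne0,z$, then $z'$ or $z+z'$ would contradict minimality. So $b_2(Z)=1$ and $Z$ is connected. The cup product on $H^1(\pi_1S)$ is nondegenerate and $\omega(z)=1$, so $H^1(\pi_1S)\to H^1(Z)$ is injective. Hence $\chi(Z)\le\chi(S)$.

Every edge of $Z$ has positive even degree, so $s=3f_2(Z)-2f_1(Z)$ is even and nonnegative. We have
$$f_2(Z)=2f_0(Z)-2\chi(Z)+s,\qquad 3\bigl(f_0(Z)-\chi(Z)\bigr)\le f_1(Z)\le\binom{f_0(Z)}2 .$$
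Since $f_0(Z)\ge4$, this gives $f_0(Z)\ge\rho(\chi(S))$. Thus $f_2(Z)\ge\delta(S)$ if $s>0$ or $\chi(Z)<\chi(S)$.

Otherwise, $Z$ arises from a connected closed surface $Z'$ by identifying vertices. The same cup product argument gives $\chi(Z')\le\chi(S)=\chi(Z)$, so no vertices are identified. Then $Z$ is a surface with the same mod 2 intersection form as $S$. So $Z\cong S$, and again $f_2(Z)\ge\delta(S)$.

Finally, $f_2(K)-f_2(Z)\ge b_2(K)-b_2(Z)\ge b_2(G)-1$. ∎

## 3. The construction

### The gadgets

Fix $N\ge2$, and put $q=1000N^3$ and $\xi=(3q+1)N$.

Choose a finite $100\xi$-connected graph $L$ of girth at least $12(q+1)$. Such graphs exist: there are graphs of arbitrarily large girth and average degree (Erdős), and average degree $4c$ forces a $c$-connected subgraph (Mader); see [Di]. On a shortest cycle of $L$, mark $2q+2$ vertices at pairwise distance at least 6.

Take three copies $L_1,L_2,L_3$ of $L$. For each pair $i<i'$, identify $q+1$ marked vertices of $L_i$ with $q+1$ marked vertices of $L_{i'}$, using every marked vertex once. Call one of the resulting vertices $u^*_{ii'}$, and let $J_{ii'}$ be the set of the other $q$. This gives the *base graph*.

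A *gadget* is obtained by adding three *apexes* $x_1,x_2,x_3$ and the following triangles:

- the *cone triangles* $x_iuv$, for each edge $uv$ of $L_i$;
- the triangles $x_ix_{i'}u$, for $u\in J_{ii'}$;
- the *central triangle* $x_1x_2x_3$, whose edges are also called *central*.

Take $N$ disjoint gadgets. Let $Q$ be the union of their base graphs, and put $\lambda=f_1(Q)$. Together the gadgets have $p=\lambda+\xi$ triangles.

Let $C_0$ be a sufficiently large absolute integer constant, and set
$$k=C_0p^2,\qquad D=1000k,\qquad\theta=\frac1{C_0D^2},\qquad g=\lceil2\pi/\theta\rceil .$$
Except in the proof of Lemma 1, constants in $O(\cdot)$ are absolute. In particular, they do not depend on $C_0$.

### The complex $Y$

For a complex containing $Q$, let $I$ be its edge–triangle incidence graph, with one extra node $*$ joined to all edges of $Q$.

**Lemma 1.** *For all large $n$ there is a simplicial 2-complex $Y\supset Q$, whose 1-skeleton is the complete graph on $n$ vertices, such that:*

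- **(Y1)** *every edge lies in at least $k$ and at most $D$ triangles;*
- **(Y2)** *$I$ has girth greater than $2g+2$;*
- **(Y3)** *in each vertex link, every set $A$ of at most $n/2$ vertices has at least $2|A|$ outgoing edges;*
- **(Y4)** *$H^1(Y)=0$.*

*Proof.* Here $n\to\infty$ with all other parameters fixed. Start with the complete graph. For each edge $uv$ in turn, repeat the following step $k$ times: add a triangle $uvw$, where $w$ is chosen uniformly among the *allowed* vertices. A vertex $w\ne u,v$ is allowed if, at that moment,

- $uw$ and $vw$ each lie in fewer than $D-k$ triangles, and
- $uv,uw,vw$ are at pairwise distance greater than $2g$ in $I$.

Abort if fewer than $0.9n$ vertices are allowed.

A completed run satisfies (Y1) and (Y2). Given the past, a step chooses a specified $w$ with probability at most $1/(0.9n)\le2/n$. So any $s$ specified triangles are all added with probability at most $(6k/n)^s$.

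*Aborting has probability $o(1)$.* By a binomial tail bound, with probability $1-o(1)$ every vertex lies in at most $3kn$ triangles. Then the first condition excludes at most $n/50$ vertices at each step.

Since $I$ has bounded degree, only $O(1)$ edges are within distance $2g$ of $uv$ or of $*$. It remains to consider, for fixed $u,v$, the paths in $I-*$ of length at most $2g$ from $uw$ to $vw$, with $w$ arbitrary.

There are at most $(2n)^s$ potential such paths through $s$ triangles, because the last triangle is determined by its two edges on the path. So the expected number of triples of pairwise triangle-disjoint such paths, when the process stops, is $O(1)$. If $n/100$ different vertices $w$ have such a path, then there are $\Omega(n^3)$ such triples, by bounded degree. By Markov's inequality this has probability $O(n^{-3})$. A union bound over $u,v$ proves the claim.

*Property (Y3).* Fix a vertex $u$ and a set $A$ of $s\le n/2$ other vertices. Put $\zeta=s/(0.9n)\le5/9$. If (Y3) fails for $A$ in the link of $u$, then at least $(k-2)s$ of the $ks$ steps at edges $uv$ with $v\in A$ choose $w\in A$. The total probability of failure is therefore at most
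$$n\sum_s\binom ns\binom{ks}{2s}\zeta^{(k-2)s}\le n\sum_s(8k^2\zeta^{k-3})^s\le n\sum_s\zeta^{2s}=O(1/n).$$

*Property (Y4).* We count cochains in the manner of Linial and Meshulam [LM]. Let $a\neq0$ be a 1-cochain on the complete graph with minimal support modulo coboundaries. Say it has $m$ edges and vertex degrees $\nu_u$.

For each $w$, the cochain $uv\mapsto da(uvw)$, taken to be zero on edges at $w$, differs from $a$ by a coboundary. So it has at least $m$ edges. Hence $da=1$ on at least $mn/3$ triples, each of which contains an edge of $a$.

For $uv\in a$, put $P_{uv}=|\{w:da(uvw)=0\}|/(0.9n)$. The mean of these numbers is less than $3/4$, and $P_{uv}\le3\max(\nu_u,\nu_v)/n$. By the AM–GM inequality, and since $k$ is large, the probability that the run is completed with $a$ a cocycle is at most
$$\prod_{uv\in a}P_{uv}^{\,k}\le e^{-6m}\prod_{uv\in a}\Bigl(\frac{\max(\nu_u,\nu_v)}n\Bigr)^3.$$
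Orient each edge of $a$ away from an endpoint of larger degree, and let $s_u$ be the out-degrees. The right side equals
$$\prod_u\bigl(e^{-\nu_u}(\nu_u/n)^{s_u}\bigr)^3\le\prod_{u:\,s_u>0}\Bigl(\frac{s_u}{en}\Bigr)^{3s_u}.$$
The out-neighbourhoods determine $a$. So the sum over all $a$ is at most
$$\Bigl(1+\sum_{s=1}^n\binom ns\Bigl(\frac s{en}\Bigr)^{3s}\Bigr)^n-1=(1+O(n^{-2}))^n-1=o(1).\qquad∎$$

### The group

Let $M$ be $Y$ with the $N$ gadgets attached along $Q$, and let $G=\pi_1M$. The map $\pi_1Y\to G$ is onto, so $H^1(G)=0$.

For $j\le N-1$, identify the central triangles of $j+1$ gadgets with one another. Apexes of different gadgets are nonadjacent and have no common neighbour, so the quotient is simplicial. Up to homotopy it is $M$ with $j$ arcs attached. Therefore
$$\kappa(G*F_j)\le f_2(M)-j.\tag{1}$$
Section 5 proves the reverse inequality.

## 4. The universal cover

Let $X$ be the universal cover of $M$, and let $\widetilde Y\subset X$ be the preimage of $Y$. For an edge $y$ of $\widetilde Y$, its *star* $\operatorname{st}(y)$ is the set of triangles of $\widetilde Y$ containing it. For an apex $x$ of $X$, let $L_x$ be the copy of $L$ that it cones off.

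### Geometry

Make each triangle of $Y$ an equilateral hyperbolic triangle with angles $\theta$. Its area is $\alpha=\pi-3\theta$. Make each cone triangle an isosceles hyperbolic triangle with a right angle at the apex and a matching base. Make the remaining triangles equilateral, with sides equal to the legs of the cone triangles.

Every cycle in the link of an apex contains at least six edges of $L$. At a vertex of $Y$, the gadget part of the link is a forest. So a cycle in that link either lies in the link in $Y$, or contains a path in that link joining two edges of $Q$. By (Y2) it has more than $g$ corners of angle $\theta$.

Thus all link cycles have angular length at least $2\pi$ and at least six edges. We use three standard consequences.

**(X1)** $X$ is CAT($-1$) [BH, II.5]. Hence $M$ is aspherical, and $G$ is torsion-free and hyperbolic. Gromov products satisfy $(a|c)_o\ge\min\{(a|b)_o,(b|c)_o\}-\tau$ for an absolute constant $\tau$.

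**(X2)** Every geodesic triangle in $X$ is filled by a 1-Lipschitz map from its solid comparison triangle in $\mathbb H^2$ (Reshetnyak's majorization theorem [Re]). The image has area at most $\pi$ and lies within distance 1 of the sides.

**(X3)** $X$ is systolic, and in particular flag [JS, §1]. If a simplex lies in the combinatorial sphere $S_R$ about a vertex, with $R\ge1$, then its common neighbours in $S_{R-1}$ span a nonempty simplex [JS, §7].

Since $\dim X=2$, (X3) implies that a vertex of $S_R$ has at most two neighbours in $S_{R-1}$. An edge of $S_R$ has exactly one common neighbour there, and $S_R$ contains no triangle. In particular, distinct nonadjacent vertices have at most two common neighbours, and vertices at distance 3 are joined by at most four paths of length 3.

Let $y$ be an edge of $\widetilde Y$ with midpoint $o_y$, and let $V(y)$ be the set of vertices of the triangles in $\operatorname{st}(y)$. Distinct $u,u'\in V(y)$ satisfy $(u|u')_{o_y}\le2$. Indeed, if they lie in a common triangle of the star, this holds because its inradius is less than 1. Otherwise the geodesic $[u,u']$ passes through $o_y$.

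Say that $a\in X$ *points to* $u\in V(y)$ *at* $y$ if $(a|u)_{o_y}>2+\tau$. By (X1), $a$ points to at most one vertex at $y$.

**Lemma 2.** *There is an absolute $\eta\in(0,1)$ with the following property. Let $t$ be a triangle of $\widetilde Y$. Suppose that all of $t$, except for area at most $\eta$, lies within distance 1 of the sides of a geodesic triangle $T$. Then there is a unique bijection $u\mapsto a_u$ from the vertices of $t$ to those of $T$ such that $a_u$ points to $u$ at each edge of $t$.*

*Proof.* Let $o$ be the centre of $t$ and $u$ a vertex of $t$. The set $\{z\in t:(z|u)_o\ge5+3\tau\}$ contains all points of $t$ within distance 1 of the point of $[o,u]$ at distance $6+3\tau$ from $o$. Concentric equilateral triangles increase to an ideal triangle as $\theta\to0$. So for small $\theta$ this set has area greater than an absolute constant $\eta$.

It therefore contains a point $z$ within distance 1 of a side $[a,b]$ of $T$. Since $(a|b)_z\le1$, we may assume $(a|o)_z\le1+\tau$. Then
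$$(a|z)_o=\operatorname{dist}(o,z)-(a|o)_z\ge4+2\tau,$$
and so $(a|u)_o\ge4+\tau$. Since $\operatorname{dist}(o,o_y)<1$, the point $a$ points to $u$ at each edge $y$ of $t$. Uniqueness of pointing shows that this defines a bijection, and that the bijection is unique. ∎

### Small coboundaries

**Lemma 3.** *Let $a$ be a finitely supported 1-cochain on $\widetilde Y$ with $|da|\le3D$. Then either $a$ is the coboundary of a finitely supported 0-cochain, or $da$ contains all but at most two triangles of some star.*

*Proof.* Fix a base vertex of $X$. Modify $a$ by coboundaries of finitely supported 0-cochains so that its support lies in a combinatorial ball of least possible radius $R$. If $R=0$, then $a=0$. So assume $R\ge1$.

If $a$ contains an edge of $S_R$, then all but at most one triangle of its star have their third vertex in $S_{R+1}$. These triangles lie in $da$, and we are done. So assume that $a$ vanishes on the edges of $S_R$.

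For a vertex $w\in S_{R-1}\cap\widetilde Y$, let $\Lambda$ be its link in $\widetilde Y$, and let $\Lambda^+$ be the set of vertices of $\Lambda$ in $S_R$. Split $\Lambda^+$ according to the value of $a(wu)$, and let $A$ be the smaller part.

Each $u\in A$ has at most one $\Lambda$-neighbour outside $\Lambda^+$, because such a neighbour lies in $S_{R-1}\setminus\{w\}$. Each edge of $\Lambda$ from $A$ to $\Lambda^+\setminus A$ gives a triangle of $da$. By (Y3), $2|A|\le|A|+|da|$. So $|A|\le3D\le g$, and $A$ spans a forest by (Y2).

If $A\ne\emptyset$, choose $u\in A$ with at most one neighbour in $A$. Then $\operatorname{st}(wu)$ is the required star. If $A=\emptyset$ for every $w$, then adding the coboundaries of suitable vertices of $S_{R-1}$ decreases $R$, a contradiction. ∎

Each triangle $t$ of $X$ defines a compactly supported class $[t]\in H^2_c(X)$. Call a finite set $Z$ of triangles *null* if $\sum_{t\in Z}[t]=0$, that is, if $Z=da$ for a finitely supported $a$.

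**Corollary 4.**

(a) *A null set cannot contain exactly one or exactly two triangles of $\widetilde Y$.*

(b) *A nonempty null set $Z\subset\widetilde Y$ with $|Z|\le2D$ either is a star, or contains all but at most three triangles of each of two distinct stars.*

(c) *Let $Z$ be a null set of cone triangles, all containing a vertex $u\in\widetilde Y$. For each apex $x$, the set $Z$ contains all or none of the cone triangles on $xu$. In particular, a single cone triangle is not null.*

(d) *$G$ is one-ended.*

*Proof.* (a) Restrict to $\widetilde Y$ and apply Lemma 3.

(b) Lemma 3 gives one star $\operatorname{st}(y)$. If $Z\neq\operatorname{st}(y)$, apply the lemma to $Z+\operatorname{st}(y)$. This gives a different star, which shares at most one triangle with $\operatorname{st}(y)$.

(c) Write $Z=da$. By Lemma 3 we may assume $a=0$ on $\widetilde Y$. Then $da(xvw)=a(xv)+a(xw)$ for each edge $vw$ of $L_x$. Since $L_x-u$ is connected, $a(xv)$ is the same for all $v\ne u$ in $L_x$. The claim follows.

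(d) By flagness, the loop $x_1x_2u^*_{12}$ is essential in $M$. So the torsion-free group $G$ is infinite, and it suffices to show $H^1_c(X)=0$. By Lemma 3, a finitely supported cocycle can be made zero on $\widetilde Y$. It is then constant on the edges from each apex $x$ to $L_x$, so it can be made zero there too. It then vanishes on the central edges. ∎

## 5. The lower bound

Suppose, for a contradiction, that a connected simplicial 2-complex $K$ satisfies
$$\pi_1K\cong G*F_j,\qquad0\le j\le N-1,\qquad f_2(K)<f_2(M)-j.$$

Collapse free edges as long as possible. The result is homotopy equivalent to a wedge of some circles and the components of the union of its triangles. Replace $K$ by the wedge of those components. By Corollary 4(d) and uniqueness of the Grushko decomposition, the displayed conditions persist, possibly with smaller $j$. So we may assume that **every edge of $K$ lies in at least two triangles, and every vertex has degree at least three.**

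Let $\widetilde K\to K$ be the $G$-cover defined by the retraction $G*F_j\to G$. A *placement* is an equivariant map $\varphi$ from the vertices of $\widetilde K$ to the vertices of $X$. Extend it equivariantly, by geodesics on edges and by (X2) on triangles. The extension is a proper map.

Since $M$ is 2-dimensional, some map $M\to K$ induces the inclusion $G\to G*F_j$. Since $M$ is aspherical, the composite $M\to K\to M$ is homotopic to the identity. This homotopy lifts to a proper homotopy of $X$. Therefore both
$$\varphi^*:H^2_c(X)\to H^2_c(\widetilde K)\qquad\text{and}\qquad H^2(M)\to H^2(K)$$
are injective. As $b_1(K)=j$ and $b_1(M)=0$, we obtain
$$\chi(K)\ge\chi(M)-j,\qquad\text{and hence}\qquad r(K)<r(M).\tag{2}$$

Everything below is $G$-equivariant. Invariant sets of cells are counted modulo $G$.

Let $B$ be the number of triangles of $\widetilde Y$ whose vertex set is not the image of the vertex set of a triangle of $\widetilde K$. **Choose the placement $\varphi$ to minimize $B$**, and put $E=\theta B+p$.

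### Step 1. Matching most triangles

Let $z$ be an interior point of a triangle $t$ of $X$, lying off the image of the 1-skeleton of $\widetilde K$. This excludes only a set of area zero. For a triangle $\sigma$ of $\widetilde K$, let $c_z(\sigma)$ be the mod 2 degree of $\varphi|_\sigma$ at $z$. The cochain $c_z$ represents $\varphi^*[t]$.

Put $\mu(z)=|c_z|$. This function descends to $M$. By Corollary 4(a), $\mu\ge1$ almost everywhere on $Y$.

At least $f_2(Y)-B$ triangles of $K$ contribute exactly $\alpha$ to $\int_M\mu$. There are at most $B+p$ others, and each contributes at most $\pi$. Hence
$$\int_Y(\mu-1)\le3\theta B+\pi p\le4E.\tag{3}$$

Say that $\sigma$ *occupies* $t\subset\widetilde Y$ if $c_z=\{\sigma\}$ for some $z\in t$. In that case $\varphi^*[t]=[\sigma]$. By Corollary 4(a), each $\sigma$ occupies at most one triangle.

By (3), on all but $O(E)$ triangles of $Y$ we have $\mu=1$ outside a set of area at most $\eta$. These triangles are occupied. Since $f_2(K)\le f_2(Y)+p$, only $O(E)$ of them have more than one occupant.

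Call $t\subset\widetilde Y$ *good* if $\mu=1$ on $t$ outside area at most $\eta$, and $t$ has exactly one occupant $\sigma_t$. Call $\sigma_t$ good as well. Then $t\mapsto\sigma_t$ is injective, and all but $O(E)$ triangles of $M$ and of $K$ are good.

For good $t$, Lemma 2 gives a bijection $\iota_t$ from the vertices of $t$ to those of $\sigma_t$. It has the following property.

> **(★)** If $t\ne t'$ are good triangles in $\operatorname{st}(y)$, and $\sigma_t,\sigma_{t'}$ share an edge $\varepsilon$, then $\iota_t(y)=\varepsilon$, and $\iota_t,\iota_{t'}$ agree on the endpoints of $y$.

Indeed, the image of each endpoint of $\varepsilon$ points at $y$ to a vertex of $t$ and to a vertex of $t'$. These two vertices coincide, so they are an endpoint of $y$.

### Step 2. Matching most edges

For good $t$, the identity $\varphi^*[t]=[\sigma_t]$ also holds in the quotient complexes. So $t\mapsto\sigma_t$ embeds the coboundaries of $M$ supported on good triangles into the coboundaries of $K$. The full spaces of 2-coboundaries have dimensions $r(M)+1$ and $r(K)+1-j$. Thus
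$$\binom{f_0(K)}2-f_0(K)\ \ge\ r(K)\ \ge\ r(M)-O(E)\ \ge\ \binom n2-n-O(E).$$
The function $v\mapsto\binom v2-v$ is strictly increasing on the integers $v\ge2$. So $f_0(K)\ge n-O(E)$, and hence $f_1(K)\ge\binom n2-O(E)$.

Call an edge $\varepsilon$ of $\widetilde K$ *clean* if all its triangles are good. There are at least $\binom n2-O(E)$ clean edges. For clean $\varepsilon$, the set $Z_\varepsilon=\{t:\varepsilon\subset\sigma_t\}$ is nonempty. It is null because $\varphi^*$ is injective.

If $Z_\varepsilon=\operatorname{st}(y)$, say that $\varepsilon$ and $y$ are *matched*. By (★), each determines the other.

For each good $t$ and each edge $y\subset t$, give weight $1/|\operatorname{st}(y)|$ to the edge $\iota_t(y)$. The total weight is at most $\binom n2$. A clean edge $\varepsilon$ receives:

- weight 1, if it is matched;
- weight at least 2, if $|Z_\varepsilon|>2D$;
- weight at least $2(1-3/k)\ge3/2$ otherwise, by Corollary 4(b) and (★).

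So only $O(E)$ clean edges are unmatched. Consequently, the number $\beta$ of unmatched edges of $Y$ satisfies
$$\beta=O(E).\tag{4}$$

### Step 3. Matching all vertices

Let $u$ be a vertex of $\widetilde Y$ lying on $\beta_u$ unmatched edges. Delete the corresponding $\beta_u$ vertices from its link in $\widetilde Y$. By (Y1) and (Y3), the remaining components with at most $n/2$ vertices contain at most $D\beta_u/2$ vertices in total. There is at most one other component, which we call *large*.

For a matched edge $y\ni u$, the vertex $\iota_t(u)$ is the same for all $t\in\operatorname{st}(y)$, by (★). So it is constant along each component. If the large component exists, call its value $\psi(u)$.

Call an edge $uv$ *tame* if it is matched and belongs to the large component at both ends. It is then matched with $\psi(u)\psi(v)$. Only $O(D\beta)$ edges are not tame. Call a vertex *tame* if at most $n/4$ of its edges are not tame. Only $O(D\beta)$ edges meet a vertex that is not tame.

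Distinct tame vertices $u,u'$ of $Y$ have distinct images in $K$. To see this, choose $w$ such that $uw$ and $u'w$ are both tame. These edges are matched with distinct edges of $K$, which cannot have the same endpoints because $K$ is simplicial.

So there is a placement sending $\psi(u)$ to $u$ for every tame $u$. It maps $\sigma_t$ onto $t$ whenever all edges and vertices of $t$ are tame. By the minimality of $B$ and (4),
$$B=O(D^2\beta)=O\bigl(D^2(\theta B+p)\bigr).$$
Since $D^2\theta=1/C_0$ and $C_0$ is large, this gives $\theta B\le p$. Thus
$$E\le2p,\qquad\beta=O(p).\tag{5}$$

A component that is not large now has $O(Dp)\le g$ vertices, so it is a tree. One of its vertices then has at least $k-1$ deleted neighbours, contradicting (5). Hence every matched edge is tame, and so is every vertex. The map $\psi$ is therefore defined on all vertices of $\widetilde Y$. It is injective, both on $\widetilde Y$ and on $Y$.

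### Step 4. $K$ contains every edge of $Y$

Call the vertices $\psi(u)$ *old*. Call an edge of $\widetilde K$ *old* if it has the form $\psi(u)\psi(v)$ for an edge $uv$ of $\widetilde Y$. All other vertices and edges are *new*.

Let $K$ have $b$ new edges and $b'$ new vertices. Since $r(M)\le\binom n2-n+p$, (2) and (5) give $b-b'=O(p)$. Also $2b\ge3b'$, so $b=O(p)$.

At most $b^2$ triangles have two or more new edges. At most $2b$ have exactly one, because nonadjacent vertices of $X$ have at most two common neighbours. By flagness, each remaining triangle is the image of a triangle of $Y$.

If $\psi$ failed to send some edge of $\widetilde Y$ to an edge, we would get $f_2(K)\le f_2(Y)-k+O(p^2)$. But $K$ has at least $f_2(Y)-O(p)$ good triangles, and $k=C_0p^2$. So $\psi$ sends every edge to an edge.

From now on, identify the 1-skeleton of $\widetilde Y$ with its image in $\widetilde K$, and replace $\varphi$ by a placement that fixes it. Since $Y$ has complete 1-skeleton and $K$ is simplicial, no new edge joins two old vertices. So each triangle of $K$ either belongs to $Y$ or has a new vertex. In the second case call it *new*. A new triangle has at most one old edge.

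### Step 5. New triangles lie almost exactly over $Q$

Let $m$ be the number of triangles of $Y$ absent from $K$. Each has an unmatched edge, so $m\le D\beta$. The number $\nu$ of new triangles satisfies
$$\nu\le\lambda+\xi+m.\tag{6}$$

For a triangle $t$ of $\widetilde Y$, define $\Delta(t)\in H^2_c(\widetilde K)$ by
$$\Delta(t)=\begin{cases}\varphi^*[t]+[t]_{\widetilde K}&\text{if $t$ is present in }\widetilde K,\\ \varphi^*[t]&\text{if $t$ is absent.}\end{cases}$$
Call $t$ *irregular* if $\Delta(t)\neq0$. All absent triangles are irregular.

Let $i$ be the number of irregular triangles that are present. Almost every point $z$ of such a triangle $t$ is covered by the image of a new triangle, since otherwise $c_z=\{t\}$. So $i\alpha\le\pi\nu$, and $m+i=O(Dp)\le g$.

If an edge $y$ of $\widetilde Y$ lies over $Q$, let $t_y$ be the unique cone triangle containing it. Otherwise put $[t_y]=0$. Comparing the coboundaries of $y$ in $X$ and in $\widetilde K$ gives
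$$\sum_{\sigma\supset y,\ \sigma\text{ new}}[\sigma]=\varphi^*[t_y]+\sum_{t\in\operatorname{st}(y)}\Delta(t).\tag{7}$$
By Corollary 4(a) and (c), the right side is nonzero in each of the following cases, so that $y$ lies in a new triangle:

1. $y$ is in $Q$ and lies in no irregular triangle;
2. $y$ is not in $Q$ and lies in exactly one irregular triangle;
3. $y$ lies in one or two irregular triangles, all of them absent.

Consider the subgraph of $I$ formed by the irregular triangles and their edges. By (Y2) it is a forest, and each component contains at most one edge of $Q$. A component with $s$ triangles contains $2s+1$ edges of $Y$, whose degrees in the forest satisfy $\sum(\deg-1)=s-1$. So at least $s+2$ of them have degree one, and at least $1+3s/2$ have degree at most two.

Counting cases 1 and 2, and then cases 1 and 3, gives
$$\nu\ge\lambda+m+i,\qquad\nu\ge\lambda+\tfrac32(m+i)-3i.$$
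With (6), these yield $i\le\xi$, $m\le5\xi$ and $\nu\le\lambda+6\xi$.

Call an edge $y$ of $Q$ *simple* if it lies in no irregular triangle and in exactly one new triangle $\sigma_y$. For its lifts, (7) gives
$$[\sigma_y]=\varphi^*[t_y].\tag{8}$$
At least $\lambda-6\xi$ edges of $Q$ fall under case 1. Since $\nu\le\lambda+6\xi$, at least $\lambda-18\xi$ edges are simple. So at most $24\xi$ new triangles are not of the form $\sigma_y$.

Call a vertex of $Q$ *simple* if all its $Q$-edges are simple and all new triangles containing it have the form $\sigma_y$. At most $2(18\xi+24\xi)=84\xi$ vertices of $Q$ are not simple.

### Step 6. Recovering the apexes

Let $u\in\widetilde Y$ lie over a simple vertex, and let $w$ be a new neighbour of $u$ in $\widetilde K$. The classes of the triangles containing $uw$ sum to zero. By (8), the set $\{t_y:u\in y,\ w\in\sigma_y\}$ is null. By Corollary 4(c), for each apex $x$, the triangles $\sigma_y$ with $u\in y\subset L_x$ therefore all have the same new vertex.

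Since $L_x$ is $100\xi$-connected, its simple vertices span a connected subgraph, and every vertex of $L_x$ has a simple neighbour. So this new vertex does not depend on $u$. Call it $\psi(x)$. It is adjacent to every vertex of $L_x$.

Let $\Gamma$ be the 1-skeleton of $M$ with the $3N$ central edges removed. We have extended $\psi$ to an equivariant graph map from the preimage of $\Gamma$ in $X$ to $\widetilde K$.

Two apexes of the same gadget have distinct images in $K$. Suppose that $x_1$ and $x_2$ had the same image, and take $u\in J_{12}$. The loop $x_1\,u\,x_2\,u^*_{12}$ would map to a backtracking walk, which lifts to a closed walk in $\widetilde K$. Since $\psi$ is equivariant and $G$ acts freely, the loop would be null-homotopic in $M$. But it is homotopic to the essential loop $x_1x_2u^*_{12}$.

The base graphs are disjoint, so it follows that $\psi$ is injective on the edges of $\Gamma$. Also, each vertex of $\widetilde K$ has at most $N$ preimages under $\psi$, and distinct preimages lie over distinct gadgets.

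### Step 7. Recovering the central edges

Let $H$ be the set of edges of $K$ outside $\psi(\Gamma)$. Recall that $K$ has $b'$ new vertices. Since $M$ has $3N$ apexes and $3N$ central edges, $r(M)=f_1(\Gamma)-n$. Hence $r(K)-r(M)=|H|-b'$, and (2) gives
$$|H|<b'.\tag{9}$$
A new vertex that is not the image of an apex meets at least three edges of $H$. So $2|H|\ge3(b'-3N)$, and therefore $|H|<b'<9N$. Using (2) again,
$$f_2(K)=\chi(K)+r(K)\ge f_2(M)-10N.\tag{10}$$

Let $c$ be the number of central edges of $M$ whose lifts are sent by $\psi$ to edges of $\widetilde K$. We bound the number of triangles of $K$ according to how many edges they have in $H$.

*No edge in $H$.* Such a triangle either belongs to $Y$ or lifts to a triangle $wuu'$, where $w=\psi(x)=\psi(x')$ for apexes $x,x'$, and $x\,u\,u'\,x'$ is a walk in $X$. If $x=x'$, it is the image of a cone triangle, by flagness. Otherwise $x$ and $x'$ lie over different gadgets, so they are at distance 3 and are joined by at most four such walks. This case contributes at most $f_2(M)-\xi+12N^3$ triangles.

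*At least two edges in $H$.* There are at most $81N^2$ such triangles.

*Exactly one edge in $H$.* At most $81N^2$ of these have a new vertex opposite that edge. For the others, fix a lift $ww'$ of each edge of $H$. The opposite vertex is a common neighbour in $X$ of some $v\in\psi^{-1}(w)$ and $v'\in\psi^{-1}(w')$. Nonadjacent pairs $v,v'$ contribute at most $2N^2\cdot9N$ triangles in total. An adjacent pair is a central edge, which has exactly $q$ common neighbours in $\widetilde Y$. Each of the $c$ central edges occurs at most once, so these pairs contribute at most $qc$.

Altogether,
$$f_2(K)\le f_2(M)-q(3N-c)+192N^3 .$$
Since $q=1000N^3$, comparison with (10) forces $c=3N$.

So the image of every apex meets at least two edges of $H$, namely those leading to the images of the other two apexes of its gadget. Every other new vertex meets at least three. Hence $|H|\ge b'$, contradicting (9).

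No such $K$ exists. With (1), we conclude that
$$\kappa(G*F_j)=f_2(M)-j\qquad(0\le j\le N-1).$$
The other properties of $G$ were established in Sections 3 and 4. This proves Theorem A. ∎
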